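\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\keywords{Complexity rank one; Real rank zero; Polar decomposition; Uniform Roe algebra}
\subjclass[2020]{Primary 46L85, Secondary 46L05}

\begin{document}

\title[Complexity rank one and real rank zero]
{An elementary proof that complexity rank one implies real rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of An and Liu that a unital
$C^*$-algebra of complexity rank at most one has real rank zero. The proof
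starts from the definition and rests on one polar decomposition and one
algebraic identity. It uses neither Lin's theorem on almost commuting matrices
nor Christensen's theorem on near inclusions.
\end{abstract}

\maketitle

\section*{Introduction}

Decomposition complexity, due to Guentner, Tessera, and Yu \cite{GTY,GTY2},
counts how many times a metric space has to be cut in two before only bounded
pieces remain. Willett and Yu \cite{WY} carried this idea over to
$C^*$-algebras in their work on the Universal Coefficient Theorem. In their
hierarchy, an algebra has complexity rank at most one if an almost central
positive contraction $h$ cuts it locally into two locally finite-dimensional
pieces $C$ and $D$, with a locally finite-dimensional overlap $E$.

Jaime and Willett \cite[Question 6.5]{JW} asked whether such an algebra must
have real rank zero. The question contains an earlier one of Li and Willett
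\cite[Question 3.10]{LW} about the uniform Roe algebra $C_u^*|\mathbb Z|$.
An and Liu \cite[Theorem 4.1]{AL} answered both affirmatively. A converse for
separable unital AT algebras was later obtained by An, Li, and Liu \cite{ALL}.

The proof in \cite{AL}, which is the only earlier one we know, depends on two
substantial perturbation theorems. Christensen's theorem \cite{Chr} enters
through \cite[Proposition 2.16]{JW}, which arranges that $C,D,E$ are
finite-dimensional and $E\subseteq C\cap D$. Then, given a self-adjoint element
$a$, Lin's theorem \cite{Lin,FR} replaces $h$ and $h(1-h)a$ by a commuting pair
in $E$. After that, a Sylvester estimate and a series of block estimates show
that $a$ is nearly diagonal with respect to three corners.

In this paper, we prove the theorem without either perturbation theorem and
without block estimates. The point is that $a$ does not have to be
diagonalized. We only have to approximate it by invertible self-adjoint
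elements, and for this it is enough that $a$ be \emph{congruent} to a diagonal
element. In the sequence algebra, the polar decomposition of the normal element
$$
 w=h(1-h)a+i\bigl(h-\tfrac12\bigr)\in E
$$
yields a projection $p$ and an explicit factorization
$$
 a=r(c+d)r,\qquad r\geq0,\quad c\in (pCp)_{sa},\quad
 d\in\bigl((1-p)D(1-p)\bigr)_{sa}.
$$
Each of $r$, $c$, $d$ can then be made invertible separately. Apart from
functional calculus and linear algebra, we use only two basic facts about real
rank zero from \cite{BP}.

Two ingredients are borrowed. The idea of studying the pair $h$, $h(1-h)a$ in
the overlap, and of finishing in orthogonal corners of the pieces, is from
\cite{AL}. Taking a unitary polar decomposition of a normal element in a
sequence algebra is the opening move of Friis and R{\o}rdam's proof of Lin's
theorem \cite{FR}. We reprove that observation in a few lines. The rest of
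their argument, which reduces the spectrum to a grid and then to a finite set,
is not needed. The new step is the factorization.

Section 1 fixes the definitions. Section 2 records the polar decomposition in
the sequence algebra, and Section 3 proves the factorization. The theorem is
deduced in Section 4, where we also recall its application to uniform Roe
algebras.

\section{Preliminaries}

The self-adjoint part of a $C^*$-algebra $A$ is denoted by $A_{sa}$, and
$[a,b]=ab-ba$. For $y\in A_{sa}$, we write $y=y_+-y_-$ for the decomposition
into positive and negative parts. For $S\subseteq A$, the notation
$a\in_\varepsilon S$ means $\dist(a,S)<\varepsilon$.

\begin{definition}[\cite{BP}]
A unital $C^*$-algebra $A$ has \emph{real rank zero} if every element of
$A_{sa}$ is a norm limit of invertible elements of $A_{sa}$.
\end{definition}

\begin{theorem}[{\cite[Theorems 2.5 and 2.6]{BP}}]\label{thm:BP}
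Let $A$ be a unital $C^*$-algebra.

{\rm (i)} $A$ has real rank zero if and only if every element of $A_{sa}$ is a
norm limit of self-adjoint elements with finite spectrum.

{\rm (ii)} If $A$ has real rank zero, then so does $pAp$ for every projection
$p\in A$.
\end{theorem}

\begin{definition}
A $C^*$-algebra is \emph{locally finite-dimensional} if each of its finite
subsets lies arbitrarily close to some finite-dimensional $C^*$-subalgebra.
\end{definition}

In the unital case, we may adjoin the unit to these subalgebras. By
Theorem~\ref{thm:BP}(i), a unital locally finite-dimensional algebra has real
rank zero.

\begin{definition}[{\cite{WY,JW}; see \cite[Definitions 1.4 and 1.5]{AL}}]
\label{def:rank}
A unital $C^*$-algebra $A$ has \emph{complexity rank at most one} if the
following holds. Given $\varepsilon>0$ and a finite set $X$ of contractions in
$A$, one can find locally finite-dimensional $C^*$-subalgebras
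$C,D,E\subseteq A$, each containing $1_A$, and a positive contraction $h\in E$
with these properties:

(i) $\norm{[h,x]}<\varepsilon$ for $x\in X$;

(ii) $hx\in_\varepsilon C$, $(1-h)x\in_\varepsilon D$, and
$h(1-h)x\in_\varepsilon E$ for $x\in X$;

(iii) every contraction $e\in E$ satisfies $e\in_\varepsilon C$ and
$e\in_\varepsilon D$.
\end{definition}

This includes the algebras of complexity rank zero, that is, the locally
finite-dimensional ones: take $C=D=E=A$ and $h=1$.

\section{A polar decomposition}

Let $A$ be a unital $C^*$-algebra. Put
$A_\infty=\ell^\infty(\mathbb N,A)/c_0(\mathbb N,A)$, let $\pi$ be the quotient
map, and identify $A$ with the classes of constant sequences. If $(B_n)$ is a
sequence of $C^*$-subalgebras of $A$ containing $1_A$, then
$$
 [B_n]:=\pi\Bigl(\prod_n B_n\Bigr)
$$
is a $C^*$-subalgebra of $A_\infty$ containing the unit. It consists of the
classes of bounded sequences $(b_n)$ with $\dist(b_n,B_n)\to0$.

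\begin{lemma}\label{lem:polar}
Let $B=[B_n]$ be as above.

{\rm (i)} If every $B_n$ has real rank zero, then so does $B$.

{\rm (ii)} If every $B_n$ is locally finite-dimensional, then for each $w\in B$
there are a unitary $u=x+iy\in B$, with $x,y\in B_{sa}$, and a projection
$p\in B$ such that
\begin{equation}\label{eq:polar}
 w=u|w|,\qquad [p,x]=0,\qquad py=y_+.
\end{equation}
\end{lemma}

\begin{proof}
(i) By Theorem~\ref{thm:BP}(i), any $b\in B_{sa}$ lifts to a bounded sequence
of self-adjoint elements $b_n\in B_n$ with finite spectrum. Given
$\varepsilon>0$, let $f(\lambda)=\lambda+\varepsilon$ for $\lambda\geq0$ and
$f(\lambda)=\lambda-\varepsilon$ for $\lambda<0$. Then $f(b_n)\in B_n$ and
$\norm{f(b_n)^{-1}}\leq1/\varepsilon$. So $(f(b_n))$ defines an invertible
element of $B_{sa}$ at distance at most $\varepsilon$ from $b$.

(ii) Lift $w$ to a bounded sequence $(w_n)$, where $w_n$ lies in a
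finite-dimensional $C^*$-subalgebra $F_n\subseteq B_n$ containing $1_A$. Since
$F_n$ is a direct sum of matrix algebras, $w_n=u_n|w_n|$ for some unitary
$u_n=x_n+iy_n\in F_n$, where $x_n$ and $y_n$ are self-adjoint and commute. Let
$p_n\in F_n$ be the spectral projection of $y_n$ for $[0,1]$. Then
$[p_n,x_n]=0$ and $p_ny_n=(y_n)_+$. Take $u=\pi((u_n))$ and $p=\pi((p_n))$.
\end{proof}

\section{The two-corner factorization}

The next lemma is the heart of the proof. It involves no approximation.

\begin{lemma}\label{lem:factor}
Let $B$ be a unital $C^*$-algebra, and let $C,D,E$ be $C^*$-subalgebras
containing $1_B$, with $E\subseteq C\cap D$. Assume that for each $w\in E$
there are a unitary $u=x+iy\in E$ and a projection $p\in E$ satisfying
\eqref{eq:polar}. Let $a\in B_{sa}$ and $h\in E_{sa}$ satisfy
\begin{equation}\label{eq:exact}
 [h,a]=0,\qquad ha\in C,\qquad (1-h)a\in D,\qquad h(1-h)a\in E.
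\end{equation}
Then there are a projection $p\in E$, self-adjoint elements $c\in pCp$ and
$d\in(1-p)D(1-p)$, and a positive element $r\in B$ such that
$$
 a=r(c+d)r.
$$
\end{lemma}

\begin{proof}
Put $s=h-\frac12$, so that $h(1-h)=\frac14-s^2$, and set
$$
 w=h(1-h)a+is\in E,\qquad t=|w|.
$$
Choose $u=x+iy$ and $p$ in $E$ as in \eqref{eq:polar}.

We first check that $a$, $t$, and $u$ commute. The real and imaginary parts of
$w$ commute, so $w$ is normal. Thus $ut^2u^*=ww^*=t^2$, and $u$ commutes with
$t$. Comparing real and imaginary parts in $w=ut$ gives
\begin{equation}\label{eq:parts}
 tx=h(1-h)a,\qquad ty=s.
\end{equation}
In particular, $u$ commutes with $h(1-h)a$ and with $h$. The element $a$
commutes with $w$ and $w^*$, hence with $t$. Therefore $[u,a]t=[w,a]=0$, and so
$[u,a]s=[u,a]ty=0$. It follows that
$$
 \tfrac14[u,a]=[u,a]\bigl(\tfrac14-s^2\bigr)=[u,\,ah(1-h)]=0.
$$
Thus $G=C^*(a,t,u)$ is commutative. It contains $x$, $y$, and $h=\frac12+ty$.

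Now define
$$
 c=px+y_+ha,\qquad d=(1-p)x+y_-(1-h)a.
$$
These elements are self-adjoint, because $[p,x]=0$ and $G$ is commutative.
Since $p,x,y_\pm\in E\subseteq C\cap D$, \eqref{eq:exact} gives $c\in C$ and
$d\in D$. From $y_+=py$ and $y_-=-(1-p)y$ we get $pc=c$ and $(1-p)d=d$. Hence
$c\in pCp$ and $d\in(1-p)D(1-p)$.

The sum $c+d=x+y_+ha+y_-(1-h)a$ no longer involves $p$, and it lies in $G$. As
$t\geq0$, \eqref{eq:parts} gives $ty_\pm=s_\pm$. Therefore
\begin{align*}
 t(c+d)
 &=\Bigl(\tfrac14-s^2+s_+\bigl(\tfrac12+s\bigr)
        +s_-\bigl(\tfrac12-s\bigr)\Bigr)a\\
 &=\bigl(\tfrac14+\tfrac12|s|\bigr)a.
\end{align*}
So $a=r(c+d)r$ with $r=t^{1/2}\bigl(\frac14+\frac12|s|\bigr)^{-1/2}\in G$.
\end{proof}

\begin{remark}
The lemma does not assert that $p$ commutes with $a$ or with $r$. In \cite{AL},
Lin's theorem serves to produce projections that almost commute with $a$.
Allowing the factor $r$ is what makes such projections unnecessary.
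\end{remark}

\section{Main results}

\begin{theorem}[{\cite[Theorem 4.1]{AL}}]\label{thm:main}
Every unital $C^*$-algebra $A$ of complexity rank at most one has real rank
zero.
\end{theorem}

\begin{proof}
By scaling, it suffices to approximate a contraction $a\in A_{sa}$ by
invertible elements of $A_{sa}$. For each $n$, let $C_n,D_n,E_n$, and $h_n$ be
given by Definition~\ref{def:rank} for $X=\{a\}$ and tolerance $1/n$. In
$A_\infty$, put
$$
 C=[C_n],\qquad D=[D_n],\qquad E=[E_n],\qquad h=\pi((h_n))\in E.
$$
Conditions (i) and (ii) of Definition~\ref{def:rank} become \eqref{eq:exact},
and condition (iii) gives $E\subseteq C\cap D$. By Lemma~\ref{lem:polar}(ii),
we may apply Lemma~\ref{lem:factor} with $B=A_\infty$ and write $a=r(c+d)r$.

By Lemma~\ref{lem:polar}(i) and Theorem~\ref{thm:BP}(ii), the corners $pCp$ and
$(1-p)D(1-p)$ have real rank zero. So for $\eta>0$ there are self-adjoint
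elements $c_\eta$ and $d_\eta$, invertible in these respective corners, within
$\eta$ of $c$ and $d$. (If a corner is zero, the corresponding term is zero.)
Then $c_\eta+d_\eta$ is invertible in $A_\infty$, and so is the self-adjoint
element
$$
 z_\eta=(r+\eta1)(c_\eta+d_\eta)(r+\eta1).
$$
Moreover, $z_\eta\to a$ as $\eta\to0$.

Given $\varepsilon>0$, fix $\eta$ with $\norm{z_\eta-a}<\varepsilon$. Lift
$z_\eta$ to a bounded sequence $(b_n)$ in $A_{sa}$, and $z_\eta^{-1}$ to a
bounded sequence $(v_n)$ in $A$. For large $n$, we have
$\norm{b_n-a}<\varepsilon$ and $\norm{b_nv_n-1}<1$. Such a $b_n$ is
self-adjoint and right invertible, hence invertible.
\end{proof}

\begin{remark}
Local finite-dimensionality was needed only for the overlap. The same proof
applies if the algebras $C$ and $D$ in Definition~\ref{def:rank} are merely
assumed to have real rank zero.
\end{remark}

We close by recalling the principal application in \cite{AL}. Its deduction
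from Theorem~\ref{thm:main} is unchanged.

\begin{corollary}[{\cite[Section 4]{AL}}]
The uniform Roe algebra $C_u^*(X)$ of a bounded geometry metric space $X$ of
asymptotic dimension at most one has real rank zero. This applies to
$X=\mathbb Z$ and to the free groups $\mathbb F_n$, $2\leq n<\infty$, with
their word metrics.
\end{corollary}

\begin{proof}
Such a space has decomposition complexity rank at most one \cite{GTY2}, and
this rank is an upper bound for the complexity rank of $C_u^*(X)$
\cite[Appendix A.2]{WY}. Now apply Theorem~\ref{thm:main}.
\end{proof}

\end{document}
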